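# Thermodynamics of the complete bouncer model: the Maxwell–Boltzmann law from deterministic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle falls under gravity and collides inelastically with a sinusoidally moving wall. We study the exact equations, with no static wall approximation, noise or random phase hypothesis. The wall acceleration is taken large and then the restitution coefficient is taken close to one. Two results are proved: (i) for most accelerations and most initial conditions, infinite time averages exist and approach those of the Maxwell–Boltzmann distribution, although the exceptional accelerations have positive density; (ii) for all large accelerations, the energy of an ensemble is described in laboratory time by an explicit diffusion. The temperature grows as $t^{2/3}$ from a cold start and falls along a parabola from a hot start.

*Keywords:* Bouncer model; Diffusion in energy; Chattering; Maxwell–Boltzmann distribution

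## 1. Introduction

Obtaining thermodynamics from the equations of motion is an old problem of statistical mechanics. It is hard even in low dimensions, because chaotic and regular motions coexist. In dissipative systems, a small attractor may capture orbits that looked chaotic for a very long time. A statement about the stationary state therefore needs control of the dynamics for all times.

The bouncer is a basic example. A particle of mass $m$ moves in a gravitational field $g$ above a wall at height $\epsilon\cos\omega t$, with restitution coefficient $\gamma$. Leonel and Livorati [1] treated an ensemble of such particles as a gas. They held the wall fixed when computing flight times and averaged over the collision phases as if these were random. After $n$ collisions they found

$$T=T_*+(T_0-T_*)e^{-(1-\gamma^2)n},\qquad K_BT_*=\frac{(1+\gamma)m\epsilon^2\omega^2}{2(1-\gamma)}.\tag{1}$$

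An empirical fit then gave the conversion $n\simeq g\sqrt{1-\gamma}\,t/(2\epsilon\omega)$ to laboratory time.

Díaz, Livorati and Leonel [2] extended the analysis to the complete model, in which the wall really moves. They took a Rayleigh distribution of speeds and uniform phases from simulations. Related laws come from stochastic and kinetic theories [3–5], from simulations with a randomised drive [6] and from experiments [4,7]. An Ornstein–Uhlenbeck limit for a random platform appears in [8]. None of these works derives the statistics from the deterministic equations.

Rigorous results concern the closely related standard map at a large parameter $L$. A central limit theorem is known for $o(L^{1/4})$ iterations [9]. Lyapunov exponents are controlled when noise is added [10], and positive metric entropy has recently been obtained [11]. These results do not determine the stationary state of the inelastic bouncer.

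In this paper we prove that the stationary state of the complete model is, for most parameters and asymptotically, the Maxwell–Boltzmann distribution at the temperature

$$K_BT_\infty=\frac{m\epsilon^2\omega^2}{1-\gamma}.\tag{2}$$

We also obtain the approach to it in laboratory time, which is not the exponential given by Eq. (1). The value (2) was predicted in the works above. The proof and the law of evolution are, to our knowledge, new.

Two older ideas are used. Luck and Mehta [12] pointed out that accumulating impacts lock the particle to the wall and lead to periodic motion (see also [13]). This reduces an infinite time average to a finite one. The method of arbitrary functions of Poincaré and Hopf [14], whose mechanism is the stretching of curves also used in [9], produces random phases. We apply it with the wall acceleration as the variable, and show that the periodic orbit is long enough to sample a thermal distribution.

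Section 2 introduces the map and derives the random phases. Section 3 treats the stationary state, and Section 4 the evolution in time. The temperature and entropy are discussed in Section 5, and the limits of the results in Section 6. Section 7 concludes. One geometric lemma is proved in Appendix 1.

## 2. The model and the map

We measure lengths in units of $\epsilon$ and time in units of $1/\omega$. The wall is at $h(t)=\cos t$ and gravity is $\eta=1/\varepsilon$, where $\varepsilon=\epsilon\omega^2/g$. Put $\delta=1-\gamma$. Throughout, $\varepsilon\ge2\pi$, and $\delta>0$ is below a small absolute constant, at most $1/10$. Unless stated otherwise, $c$ and $C$ are positive constants independent of $\gamma$ and $\varepsilon$.

If $y$ is the height of the particle, the gap $z=y-h$ obeys
$$\ddot z=-a(t),\qquad a(t)=\eta-\cos t.$$
An impact replaces $\dot z=-w$ by $\gamma w$, and is called *transversal* if $w>0$. Free fall preserves area in the $(z,\dot z)$ plane, and a transversal impact multiplies it by $\gamma^2$.

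When impacts accumulate, the particle *locks*. It rests on the wall until $a$ becomes negative, at the phase $2\pi-\arccos\eta$. All locked particles leave in the same state, and afterwards follow the same *released orbit*.

We split the motion into *flights*, with $y>1$, and *passages*, with $y<1$. A flight launched with speed $u$ lasts $2\varepsilon u$ and ends at some phase $\psi\in[0,2\pi)$. Since $h(2\pi)=1$, the next passage ends by the phase $2\pi$. Let $\Theta_\eta(\psi,u)$ and $U_\eta(\psi,u)$ be its exit phase and speed. With $x_n=(\psi_n,u_n)$, the exact map is

$$u_{n+1}=U_\eta(x_n),\qquad \psi_{n+1}=\Theta_\eta(x_n)+2\varepsilon u_{n+1}\pmod{2\pi}.\tag{3}$$

By energy conservation, the released orbit starts from

$$u_0=1-\eta,\qquad\psi_0=\sigma(\eta)+2\varepsilon-2,\tag{4}$$

where $\sigma(\eta)$, the phase at which it first reaches $y=1$, is smooth up to $\eta=0$.

A passage also makes sense for $\eta=0$. Then $y(t)$ is convex, and $U_0=1$ if the particle locks. The wall is convex on $[\pi/2,3\pi/2]$ and concave on the rest of $[0,2\pi]$. Hence only the first contact can occur at $t\le\pi/2$, and only the last at $t\ge3\pi/2$. A contact in $(\pi/2,3\pi/2]$ that follows free motion is transversal, because a tangent line there lies below the wall just before the contact.

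Write $t_j$ for the impact times, $v_j$ for the outgoing velocities and $v_0=-u$. Then $w_j=\dot h(t_j)-v_{j-1}$ and $v_j=v_{j-1}+(1+\gamma)w_j$. For the first impact,

$$\psi=t_1-\frac{1-\cos t_1}{u},\qquad \frac{d\psi}{dt_1}=\frac{w_1}{u}=1-\frac{\sin t_1}{u},\qquad v_1=\gamma u-(1+\gamma)\sin t_1.\tag{5}$$

For $u\ge1$, every $t_1\in(0,2\pi)$ occurs. If $v_1>1$ there is no further impact, and this is always so for $u\ge6$. Since every $v_j\ge-u$, we always have $U_0\le\gamma u+2$.

### 2.1. Chattering and locking

Let $\mathcal L$ be the set of $(\psi,u)$ whose zero gravity passage has only transversal impacts, accumulating before $3\pi/2$. Let $\mathcal B$ be the corresponding set with accumulation exactly at $3\pi/2$.

**Lemma 1.**

(a) *$\mathcal L$ is open. On each compact subset of $\mathcal L$, the particle locks for all small $\eta$.*

(b) *There is $s_0=s_0(\gamma)>0$ such that, for $1\le u\le1+s_0^2$, the phases in $\mathcal L$ have measure at least $cs_0^3$.*

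(c) *$\mathcal B$ has zero area.*

(d) *For every $u$, the phases in $\mathcal L\cup\mathcal B$ have measure at most $C\delta^{9/8}$. There are none if $|u-1|>1/2$.*

*Proof.* Where $a>0$, define $W^2=\dot z^2+2az$. Between impacts,
$$\frac{d}{dt}W^2=2\dot a z,\qquad \frac d{dt}\frac{W^2}{a}=-\frac{\dot a\dot z^2}{a^2}.$$
At an impact, $W=w$ is multiplied by $\gamma$. Since $\dot a=\sin t$, the quantity
$$R(t)=W(t)\sqrt{a(\pi)/a(\min(t,\pi))}\ \ge\ |\dot z(t)|$$
does not increase between impacts, and it is multiplied by $\gamma$ at each one. As long as the particle has not locked, the balance of momentum is

$$\int_{t_0}^t a=\dot z(t_0)-\dot z(t)+(1+\gamma)\sum_{t_0<t_j\le t}w_j.\tag{6}$$

The sum is at most $R(t_0)/\delta$, so

$$\int_{t_0}^t a\le 3R(t_0)/\delta.\tag{7}$$

(a) On $\mathcal L$ we have $w_j\to0$. For some $j$, therefore, $3R(t_j^+)/\delta<\int_{t_j}^{3\pi/2}a$. This strict inequality involves finitely many transversal impacts, so it survives small changes of $(\psi,u,\eta)$. By (7) it forces locking before $3\pi/2$.

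(b) Take $t_1-\pi/2\in[s_0,2s_0]$. Then $w_1\le3s_0^2$ and $a(t_1)\ge s_0/2$, so $R(t_1^+)\le5s_0^{3/2}$. For small $s_0$ the inequality in (a) holds. By (5), these phases have measure at least $cs_0^3$.

For the other two parts, set $\eta=0$ and $s=3\pi/2-t$. Suppose that the impacts accumulate at $t_\infty\le3\pi/2$. For $\pi/2<t<t_\infty$, Eq. (6) gives $\dot z(t)+(1+\gamma)\sum_{t_j>t}w_j\le s^2/2$. If $\dot z(t)<0$, the next impact has $w\ge|\dot z(t)|$. For either sign we obtain $|\dot z(t)|\le s^2/(2\gamma)$. Integrating back from $t_\infty$ gives

$$|\dot z(t)|\le s^2,\qquad 0\le z(t)\le s^3.\tag{8}$$

(c) Let $n(t)$ count the impacts up to $t$. If $t_\infty=3\pi/2$, then (7) gives $1-\cos s\le3R(t)/\delta$. Also $R(t)\le\gamma^{n(t)-2}R(t_2^+)$. So $\mathcal B$ is a countable union of sets $\mathcal B_M$ on which $t_2<3\pi/2-1/M$ and $\gamma^{n(t)}\ge s^2/M$ for all $s<1/M$.

The map $(\psi,u)\mapsto(z(t),\dot z(t))$ is injective and has Jacobian $u\gamma^{2n(t)}$ in absolute value. By (8),
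$$\int_{\mathcal B_M}u\,d\psi\,du\le M^2s^{-4}\cdot2s^5,$$
which tends to zero with $s$.

(d) Infinitely many impacts require $u<6$, and then $\sum w_j\le7$. Let $t_i$ be the first impact after $\pi/2$, so that $i$ is 1 or 2. We first show that $w_i\le\rho:=C\delta^{3/4}$.

Put $t_*=3\pi/2-\sqrt\delta$. If $t_i\ge t_*$, use (8). Otherwise consider $Q=W/\sqrt{a(\max(t,\pi))}$. It does not decrease between impacts, and it loses at most $2\delta^{3/4}w_j$ at an impact before $t_*$. Either $Q\to0$ at $t_\infty\le t_*$, or $Q(t_*)\le2\delta^{3/4}$ by (8). Since $w_i\le Q(t_i^-)$, the claim follows.

The line arriving at $t_i=\pi/2+r$ is not below the wall at $\pi/2$. This says $w_ir\ge\int_0^rx\sin x\,dx\ge cr^3$. Hence $r^2\le C\rho$, and the slope of the line is $-1+O(\rho)$.

If $i=2$, that slope equals $-\sin t_1+\gamma w_1$. So for either value of $i$ we have $w_1\le C\rho$ and $1-\sin t_1\le C\rho$. Thus $|u-1|\le C\rho$, and by (5) the phases have measure at most $C\rho^{3/2}=C\delta^{9/8}$. ∎

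### 2.2. Emergence of random phases

Call $(\psi,u)$ *regular* if its zero gravity passage has finitely many contacts, all transversal, and $\partial_\psi U_0\ne0$. The regular set $\mathcal R$ is open. By the implicit function theorem, $\Theta_\eta$ and $U_\eta$ are smooth in $(\psi,u,\eta)$ near $\mathcal R\times\{0\}$.

**Lemma 2.** *For every $u\ge1$ and almost every $u<1$, almost every $\psi$ satisfies $(\psi,u)\in\mathcal R\cup\mathcal L\cup\mathcal B$.*

The proof is in Appendix 1. Call $u$ *admissible* if almost every $\psi$ satisfies $(\psi,u)\in\mathcal R\cup\mathcal L$. By Lemmas 1 and 2, almost every $u>0$ and every $u>3/2$ is admissible.

The *random phase chain* is $u_{n+1}=U_0(\psi_n,u_n)$ with independent uniform $\psi_n$. Let $N$ be the first $n$ with $x_n\notin\mathcal R$. We let the chain continue after $N$.

A regular step gives the next speed a conditional density. Hence $u_1,\dots,u_N$ are almost surely admissible. If $u_0$ is admissible or equal to 1, Lemma 1(d) therefore shows that step $n$ is the first non-regular one with conditional probability at most $C\delta^{9/8}\mathbf 1_{|u_n-1|\le1/2}$.

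We compare the chain with two deterministic ensembles, each labelled by a uniform variable $s$:

- **(E1)** $\varepsilon$ and $u_0$ are given, and $\psi_0=s\in[0,2\pi]$.
- **(E2)** $\varepsilon=\Lambda+s$ with $s\in[0,\pi]$, and the orbit is the released orbit (4). The corresponding chain starts at $u_0=1$.

**Lemma 3.** *Fix $\gamma$ and $n$. Let $G$ be continuous with compact support in $\mathcal R^n\times(\mathbb T\times(0,\infty))$, where $\mathbb T$ is the circle of phases. In both ensembles, as $\varepsilon\to\infty$, the mean of $G(x_0,\dots,x_n)$ tends to its mean for the chain.*

*Proof.* Constants here may depend on $\gamma$, $n$ and the test function. The case $n=0$ is immediate.

Let $\mathcal K\subset\mathcal R$ be compact, and let primes denote $d/ds$. While $x_0,\dots,x_{j-1}\in\mathcal K$,

$$|\psi_j'|\asymp\varepsilon^j,\qquad u_j'=O(\varepsilon^{j-1}),\qquad\psi_j''=O(\varepsilon^{2j-1}),\qquad u_j''=O(\varepsilon^{2j-2}).\tag{9}$$

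This holds for $j=0$. If it holds for $j$, the chain rule and $|\partial_\psi U_\eta|\ge c$ give
$$|u_{j+1}'|=|\partial_\psi U_\eta\,\psi_j'+O(\varepsilon^{j-1})|\asymp\varepsilon^j,\qquad u_{j+1}''=O(\varepsilon^{2j}).$$
Equation (3) then gives (9) for $j+1$.

Let $F$ be a $C^1$ function of $(x_0,\dots,x_{n-1})$ with compact support in $\mathcal R^n$. For an integer $l\ne0$, integration by parts yields
$$\Big|\int Fe^{il\psi_n}ds\Big|\le C\varepsilon^{-n}+\int\Big(\frac{|F'|}{|\psi_n'|}+\frac{|F\psi_n''|}{|\psi_n'|^2}\Big)ds\le\frac C\varepsilon.$$
A smooth factor $f(u_n)$ can be absorbed into $F$, since $u_n-U_0(x_{n-1})\to0$ uniformly on the support. The case $l=0$ follows by induction on $n$. Linear combinations of the products $Ff(u_n)e^{il\psi_n}$ approximate $G$ uniformly. ∎

## 3. Stationary state

### 3.1. Low speeds

**Lemma 4.** *From any $u_0<6$, the chain almost surely reaches $[6,8]$. The sum $\zeta$ of its speeds before that step satisfies $\mathbb E\zeta\le C$ and $\mathbb E\zeta^2\le C$. From any starting speed, $N<\infty$ almost surely.*

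*Proof.* Let $u<6$ and $\psi\in[\pi,3\pi/2]$. The first impact has $t_1>\pi$ and $1-\cos t_1=u(t_1-\psi)$. If $t_1\le7\pi/4$, this forces $t_1\ge\pi+1/24$. If $t_1>7\pi/4$, it gives $\sin^2t_1\ge1-\cos t_1\ge\pi u/4$. In both cases $|\sin t_1|\ge c\sqrt u$. So, with probability at least $1/4$,
$$U_0\ge v_1\ge u+c\sqrt u.$$

Choose $A$ so large that $f(u)=e^{Au}-1$ satisfies $f(u+c\sqrt u)\ge8f(u)$ on $(0,6)$. For small $u$ this follows from convexity, and elsewhere from the size of $A$. Then $\mathbb Ef(U_0)\ge2f(u)\ge f(u)+Au$. The chain leaves $(0,6)$ below 8, so optional stopping gives $\mathbb E\zeta\le f(8)/A$. The Markov property gives $\mathbb E\zeta^2\le2(f(8)/A)^2$.

Suppose the chain never leaves $(0,6)$, so that $\sum u_n<\infty$. If $u<1/\pi$ and $\psi>\arcsin u$, the gap increases up to time $\pi/2$ and is at least $1-\pi u$ on $[\pi/2,\pi]$. Then $t_1>\pi$ and $U_0\ge\gamma u$. By the conditional Borel–Cantelli lemma, this happens at all but finitely many steps. A quarter of the steps, moreover, multiply the speed by at least $c/\sqrt{u_n}\to\infty$. This contradicts $u_n\to0$.

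For the last claim, fix $\gamma$. Speeds never exceed $\max(u_0,2/\delta)$. For $u\ge3/2$, Eq. (5) shows that $U_0$ has density at least $c$ on
$$(1,\infty)\cap(\gamma u-1-\gamma,\ \gamma u+1+\gamma).$$
From $u\ge3$ the chain can thus move into $[\gamma u-1,\gamma u-1/2]$. From $u\in[3/2,3]$ it can move into $(1,1+s_0^2)$, where Lemma 1(b) applies. After each visit to $[6,\infty)$, a non-regular step therefore occurs within a bounded number of steps, with probability bounded below. There are infinitely many such visits. ∎

### 3.2. High speeds

For $u\ge6$, Eq. (5) gives $U_0=\gamma u+\xi$, where

$$|\xi|\le2,\qquad\mathbb E\xi=\frac{1+\gamma}{2u},\qquad\mathbb E\xi^2=\frac{(1+\gamma)^2}2.\tag{10}$$

Let $Y_0,Y_1,\dots$ be the successive speeds of the chain that are at least 6. Let $\zeta_j$ be the sum of the lower speeds between $Y_{j-1}$ and $Y_j$, with $\zeta_0$ the sum before $Y_0$. Then $Y_{j+1}=\gamma Y_j+\xi_j$ unless this number is below 6. In that case $Y_j\le9$ and $6\le Y_{j+1}\le8$.

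Assume $u_0=O(\delta^{-1/2})$ and put $Z_j=\delta Y_j^2/2$, so that $\delta Z_j\le2$. The increment is
$$\Delta_j=Z_{j+1}-Z_j=-(1-\gamma^2)Z_j+\delta\gamma Y_j\xi_j+\tfrac12\delta\xi_j^2+e_j,\qquad0\le e_j\le32\delta\,\mathbf 1_{Y_j\le9}.$$
Let $\mathbb E_j$ denote expectation given the history up to $Y_j$. Equation (10) gives $|\Delta_j|\le C\sqrt{\delta(1+Z_j)}$ and

$$\begin{aligned}\mathbb E_j\Delta_j&=2\delta(1-Z_j)+\mathbb E_je_j+O\big(\delta^2(1+Z_j)\big),\\ \mathbb E_j\Delta_j^2&=4\delta Z_j+O\big(\delta^{3/2}(1+Z_j)^{3/2}\big).\end{aligned}\tag{11}$$

Now expand $(Z_j+\Delta_j)^k$ for $k\ge2$. Because $Z_j=O(\delta)$ whenever $e_j\neq0$, we obtain

$$\mathbb E_j\big(Z_{j+1}^k-Z_j^k\big)=2k\delta\big(kZ_j^{k-1}-Z_j^k\big)+O_k\big(\delta^{3/2}(1+Z_j)^k\big).\tag{12}$$

For each $k\ge1$ and small $\delta$, it follows that $\mathbb E_jZ_{j+1}^k\le(1-\delta)Z_j^k+C_k\delta$. Hence

$$\sup_j\mathbb EZ_j^k\le C_k.\tag{13}$$

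### 3.3. Infinite time averages

Define the scaled velocity $p=\sqrt\delta\,\dot y$ and the scaled height $q=\delta y/\varepsilon$. For an observable $\Phi(p,q)$, set

$$\overline\Phi=\lim_{t\to\infty}\frac1t\int_0^t\Phi(p,q)\,dt',\qquad\langle\Phi\rangle=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty\!\int_0^\infty\Phi(p,q)\,e^{-p^2/2-q}\,dq\,dp.\tag{14}$$

In physical units, $p^2/2+q$ is the mechanical energy divided by the $K_BT_\infty$ of Eq. (2).

**Theorem 1.** *Let $\Phi$ be continuous on $\mathbb R^2$ with polynomial growth, and let $\kappa>0$. There is $\gamma_0<1$ such that, for every $\gamma\in(\gamma_0,1)$ and every admissible $u_0$, the following holds for all large $\Lambda$.*

*For all $\varepsilon\in[\Lambda,\Lambda+\pi]$ outside a set of measure at most $\kappa$, and for a fraction at least $1-\kappa$ of the initial phases, the time average $\overline\Phi$ exists, does not depend on the phase, and satisfies*
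$$|\overline\Phi-\langle\Phi\rangle|<\kappa.$$

*Proof.* The first three steps concern the chain started at $u_0=1$, in the limit $\delta\to0$.

*Step 1: the cycle is long.* Let $J$ be the number of speeds at least 6 among $u_0,\dots,u_N$. By Lemma 4, each excursion below 6 has a bounded mean number of visits to $[1/2,3/2]$. The bound in Section 2.2 then gives
$$\mathbb P(J\le n)\le C(n+1)\delta^{9/8}.$$
With $n_0=\lceil\delta^{-17/16}\rceil$, we have $\mathbb P(J\le n_0)\to0$ and $\delta n_0\to\infty$. Both $Y_0$ and $Y_J$ end excursions below 6, so $Z_0$ and $Z_J$ are $O(\delta)$.

*Step 2: the energies along the cycle are exponentially distributed.* The martingale $M_n=\sum_{j<n}(Z_{j+1}^k-\mathbb E_jZ_{j+1}^k)$ has increments with second moment at most $C_k\delta$, by (13) and the bound on $|\Delta_j|$. Kolmogorov's inequality on the blocks $[2^in_0,2^{i+1}n_0]$ gives
$$\mathbb P\Big(\sup_{n\ge n_0}\frac{|M_n|}{\delta n}>\lambda\Big)\le\frac{C_k}{\lambda^2\delta n_0}\to0.$$
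So $M_J/(\delta J)\to0$ in probability. The same inequality and Lemma 4 show that $J^{-1}\sum_{j\le J}\zeta_j$ is bounded in probability.

Let $\mu_k=J^{-1}\sum_{j<J}Z_j^k$. Sum (11) and (12) over $j<J$ and divide by $\delta J$. With errors tending to zero in probability,
$$1-o(1)\le\mu_1\le17+o(1),\qquad\mu_k=k\mu_{k-1}+o(1)\quad(k\ge2).$$

Any sequence $\delta\to0$ has a subsequence along which all these errors vanish almost surely. Let $\nu$ be a limit point of the empirical distributions of $Z_0,\dots,Z_{J-1}$. Its moments are $k!\,b$ for $k\ge1$, with some $b\ge1$.

The measure $x\,\nu(dx)$ thus has the moments of $bxe^{-x}dx$, and these moments determine it. Hence $\nu=be^{-x}dx$ on $(0,\infty)$. Its total mass is at most one, so $b=1$. We conclude that the empirical distribution converges in probability to $e^{-x}dx$, together with all its moments.

*Step 3: weighting by flight times.* Put $X_n=\sqrt\delta\,u_n$ and define

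$$\mathcal A=\frac{\sum_{n=0}^NF(X_n)}{\sum_{n=0}^N2X_n},\qquad F(X)=\int_{-X}^X\Phi\Big(p,\frac{X^2-p^2}2\Big)dp.\tag{15}$$

The speeds below 6 contribute $O(\sqrt\delta\sum_{j\le J}\zeta_j)=o(J)$ to both sums. By Step 2, in probability,
$$\mathcal A\to\frac{\int_0^\infty F(\sqrt{2x})e^{-x}dx}{\int_0^\infty2\sqrt{2x}\,e^{-x}dx}=\langle\Phi\rangle.$$
Also $N<\infty$, and $x_N\in\mathcal L$ except on an event of probability $O(\delta^{9/8})$. Choose $\gamma_0$ so that, for $\gamma>\gamma_0$, the event
$$\{x_N\in\mathcal L,\ |\mathcal A-\langle\Phi\rangle|<\kappa/2\}$$
has probability greater than $1-\kappa/\pi$.

*Step 4: the released orbit.* Fix such a $\gamma$. The event above is a disjoint union over $n$ of open subsets of $\mathcal R^n\times\mathcal L$. Choose finitely many continuous cutoffs, with values in $[0,1]$ and compact support in these sets, whose means add up to more than $1-\kappa/\pi$.

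Apply Lemma 3 to ensemble (E2). For large $\Lambda$, and outside a set of $\varepsilon$ of measure at most $\kappa$, the released orbit lies in the support of one of the cutoffs. By Lemma 1(a) it locks again, so it is periodic.

During flight $n$ we have $|dt|=\varepsilon\,|dp|/\sqrt\delta$ and $q=(X_n^2-p^2)/2+\delta\eta$. Each passage lasts at most $2\pi$, and $p,q$ stay bounded during it. The average over one period therefore differs from (15) by $o(1)$ as $\Lambda\to\infty$, uniformly on the supports.

*Step 5: other initial conditions.* From an admissible $u_0$, the chain has $N<\infty$ and $x_N\in\mathcal L$ almost surely. The same use of Lemma 3, now for (E1), shows that the fraction of phases leading to locking tends to one as $\varepsilon\to\infty$. These particles join the released orbit and have its time average. ∎

## 4. Relation between number of collisions and time

We now follow ensemble (E1), with time measured from the start of the first passage. Introduce the scaled time
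$$\tau=\frac{\delta^{3/2}t}{2\varepsilon},\qquad\text{or in physical units}\qquad\tau=\frac{g(1-\gamma)^{3/2}\,t}{2\epsilon\omega}.$$
Let $\mathcal E(\tau)=p^2/2+q$ be the scaled energy.

To describe its limit, take the planar Ornstein–Uhlenbeck process $d\mathbf V=-\mathbf V\,ds+\sqrt2\,d\mathbf B$ with $|\mathbf V(0)|=X_0$. Here $s$ is $\delta$ times the number of collisions. Set $Z=|\mathbf V|^2/2$ and define $H_\tau$ by

$$dZ=2(1-Z)\,ds+2\sqrt Z\,dB,\qquad\tau(s)=\int_0^s\sqrt{2Z(s')}\,ds',\qquad H_{\tau(s)}=Z(s).\tag{16}$$

The middle relation replaces the empirical conversion of [1]. It differs from one particle to another.

**Theorem 2.** *Let $u_0=u_0(\gamma)$ be admissible, with $\sqrt\delta\,u_0\to X_0\in[0,\infty)$ as $\gamma\to1$. For every $\tau>0$ and every continuous $\varphi$ of at most linear growth,*
$$\lim_{\gamma\to1}\ \limsup_{\varepsilon\to\infty}\ \big|\mathbb E\varphi(\mathcal E(\tau))-\mathbb E\varphi(H_\tau)\big|=0.$$

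No values of $\varepsilon$ are excluded here.

*Proof.* Constants may depend on $\tau$, $X_0$ and $\varphi$. For the chain, let $n_\tau$ be the first $n\ge1$ with $\delta^{3/2}(u_1+\dots+u_n)>\tau$. Put $\mathcal E^\gamma=\delta u_{n_\tau}^2/2$.

*Step 1: visits to low speeds.* By (10), the mean increment of $\max(u,6)$ is at least $1/(2u)-\delta u$ for $u\ge6$. For $u<6$ it is nonnegative. So for any almost surely finite stopping time $n_*$,

$$\mathbb E\,\#\{n<n_*:6\le u_n\le9\}\le C\,\mathbb E\Big[\max(u_{n_*},6)+\delta\sum_{n<n_*}u_n\mathbf 1_{u_n\ge6}\Big].\tag{17}$$

*Step 2: convergence in law.* Stop at the step $Y_{\lfloor S/\delta\rfloor}$, with $S$ fixed. By (13), the right side of (17) is $O(\delta^{-1/2})$. Hence $\sum_{j<S/\delta}\mathbb E_je_j\to0$ in mean.

We use the diffusion approximation theorem [15, Thm. 7.4.1]. It gives convergence of paths when the jumps vanish, the accumulated conditional means and variances locally approach the integrals of continuous coefficients, and the limiting martingale problem is well posed. The first two conditions follow from (11). The third holds for (16) by the Yamada–Watanabe theorem. Thus $Z_{\lfloor s/\delta\rfloor}$ converges in law to $Z(s)$, uniformly on compact intervals.

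The elapsed scaled time is
$$\delta\sum_{j<s/\delta}\sqrt{2Z_j}+\delta^{3/2}\sum_{j\le s/\delta}\zeta_j+o(1).$$
The second sum tends to zero by Lemma 4. The clock therefore converges, jointly with $Z$, to $\tau(s)$, which is continuous, strictly increasing and unbounded. During an excursion below 6, the scaled energy and the adjacent $Z_j$ are all $O(\delta)$. It follows that $\mathcal E^\gamma$ converges in law to $H_\tau$.

*Step 3: moments and early locking.* By (10), the mean increment of $\max(u,8)^3$ is at most $Cu$ for all $u>0$. Optional stopping gives $\mathbb Eu_{n_\tau}^3\le C\delta^{-3/2}$. So $\mathbb E(\mathcal E^\gamma)^{3/2}\le C$, and $\mathbb E\varphi(\mathcal E^\gamma)\to\mathbb E\varphi(H_\tau)$.

The same bound makes the right side of (17) $O(\delta^{-1/2})$ for $n_*=n_\tau$. Every excursion below 6, except an initial one, follows a visit to $[6,9]$. Hence
$$\mathbb P(N<n_\tau)\le C\delta^{-1/2}\delta^{9/8}=C\delta^{5/8}.$$

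*Step 4: the deterministic dynamics.* In any passage the velocity stays above $-u-2\pi\eta$, so the impact law bounds the speed by $u+3$. To reach a speed $u$, the particle must therefore first make flights whose speeds add up to at least $c(u-u_0-6)_+^2$. Before scaled time $\tau$, this gives $u\le C\delta^{-3/4}$. Consequently $\mathcal E(\tau)$ and $\mathcal E^\gamma$ are always at most $C\delta^{-1/2}$.

Fix $\gamma$. On $\{N\ge n_\tau\}$, the time $\tau$ almost surely falls strictly inside a flight, because regular steps have densities. As $\varepsilon\to\infty$, the scaled duration of each passage vanishes. Lemma 3, with cutoffs as before, gives
$$\limsup_{\varepsilon\to\infty}\big|\mathbb E\varphi(\mathcal E(\tau))-\mathbb E\varphi(\mathcal E^\gamma)\big|\le C\delta^{-1/2}\,\mathbb P(N<n_\tau)\le C\delta^{1/8}.$$
Together with Step 3, this proves the theorem. ∎

## 5. Connections with the thermodynamics

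Taking $\Phi=p^2$ and $\Phi=q$ in Theorem 1 gives, in physical units and in the stated limit,
$$m\overline{V^2}\simeq K_BT_\infty,\qquad mg\,\overline y\simeq K_BT_\infty.$$
Equipartition is thus a consequence of the dynamics. By Step 2 of that proof, the launch speeds above $6\epsilon\omega$ follow the Rayleigh law found numerically in [2]. Their mean square is $2K_BT_\infty/m$, twice the static wall value.

The mean energy in equilibrium is $\frac32K_BT_\infty$. We therefore define the temperature of the limiting gas by $T(\tau)=\frac23T_\infty\,\mathbb EH_\tau$. By Theorem 2, this is the limit of the corresponding ensemble average.

Put $X=\sqrt{2H}$ and $\Xi=X^3/9$. Itô's formula applied to (16) gives

$$d\Xi=\Big(1-\frac{X^2}3\Big)d\tau+\sqrt{2\Xi}\,dB,\qquad\text{so}\qquad\frac{d}{d\tau}\mathbb E\,\Xi=1-\frac{T(\tau)}{T_\infty}.\tag{18}$$

**Relaxation.** The diffusion $X$ is positive recurrent, with invariant density $\sqrt{2/\pi}\,x^2e^{-x^2/2}$, so its law converges to this one. Its moments remain bounded, as one sees by an order preserving coupling with the stationary process conditioned to start above $X_0$. Hence $T(\tau)\to T_\infty$, and (18) gives the exact relation

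$$\int_0^\infty\Big(1-\frac{T(\tau)}{T_\infty}\Big)d\tau=\frac{8\sqrt{2/\pi}-X_0^3}{9}.\tag{19}$$

**Low initial energy.** Let $X_0=0$. Compare $\Xi$ with the solution of $d\tilde\Xi=d\tau+\sqrt{2\tilde\Xi}\,dB$, $\tilde\Xi_0=0$. The process $2\tilde\Xi$ is a squared Bessel process of dimension two, so $\tilde\Xi_\tau$ is exponential with mean $\tau$.

The comparison theorem [16, Ch. IX] gives $\Xi\le\tilde\Xi$, and then (18) gives $\mathbb E(\tilde\Xi-\Xi)=O(\tau^{5/3})$. Therefore $\mathbb E\,\Xi^{2/3}=\Gamma(5/3)\tau^{2/3}+O(\tau^{10/9})$. As $\tau\to0$, in physical units,

$$K_BT\sim\frac{\Gamma(5/3)}3\,m\Big(\frac92\,g\epsilon^2\omega^2t\Big)^{2/3}.\tag{20}$$

**High initial energy.** As $X_0\to\infty$, we have $|\mathbf V(s)|/X_0\to e^{-s}$ and $\tau(s)/X_0\to1-e^{-s}$. So $X/X_0\to1-\theta$ at time $\tau=\theta X_0$, for $\theta<1$. The bound $\mathbb EX^3\le X_0^3+9\tau$ from (18) lets us pass to means. In terms of the initial speed $V_0$,

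$$T\sim T_0\Big(1-\frac{g(1-\gamma)t}{2V_0}\Big)^2,\qquad t<\frac{2V_0}{g(1-\gamma)}.\tag{21}$$

The entropy of the limiting distribution (14) is $\frac32K_B\ln T_\infty$ plus a constant. The velocity contributes $\frac12$ to the coefficient, as in [1], and the height contributes $1$. Since $H$ is a Markov process, the relative entropy of its law with respect to equilibrium never increases.

## 6. Discussions

As $\gamma\to1$, Eq. (1) and the conversion used in [1] give $T=T_\infty+(T_0-T_\infty)e^{-2\tau}$. The final temperature is confirmed by Theorem 1, but this time dependence does not describe the complete model. It predicts linear heating and exponential cooling, in place of (20) and (21). For a cold start it gives $1/2$ for the integral (19), whose value is $8\sqrt{2/\pi}/9\approx0.71$.

The exceptional accelerations in Theorem 1 cannot be removed. Apply Lemma 1(b) with $u=1$, and Lemma 3 with $n=0$. Every interval $[\Lambda,\Lambda+\pi]$ with $\Lambda$ large then contains a set of $\varepsilon$, of measure at least $c(\gamma)>0$, for which the released orbit locks after a single flight. Most initial phases join this orbit, by Step 5 of the proof of Theorem 1. For these accelerations, $m\overline{V^2}$ is asymptotic to $m\epsilon^2\omega^2/3$, however close $\gamma$ is to one.

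The order of the limits is a restriction. We take $\varepsilon\to\infty$ first and give no explicit threshold for $\varepsilon$ in terms of $\gamma$. Very large accelerations are the relevant case for the atomic vibrations considered in [1]. Our theorems say nothing about moderate accelerations, or about the static wall map, which has no locking.

## 7. Conclusions

We have derived the thermodynamics of the strongly driven, nearly elastic bouncer from its exact equations of motion. For most accelerations, most particles end on a single long periodic orbit. Along it, velocity and height approach the Maxwell–Boltzmann law with $K_BT_\infty=m\epsilon^2\omega^2/(1-\gamma)$. For all large accelerations, the transient in laboratory time is given by the diffusion (16), which yields Eqs. (19)–(21). An explicit joint range of $\varepsilon$ and $\gamma$ remains to be found.

## Appendix 1 – Proof of Lemma 2

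Set $\eta=0$ and fix $u$. At most one phase gives a tangential first contact. For the others we use $t_1$ as a local coordinate. If there are infinitely many impacts, the point belongs to $\mathcal L\cup\mathcal B$. Otherwise regularity can fail, after some number $k$ of transversal impacts, in only two ways:

1. $v_k>0$ and $\partial v_k/\partial t_1=0$.
2. The outgoing line is tangent to the wall at a point of $(3\pi/2,2\pi)$.

Let $\Omega_k$ be the open set of $(t_1,u)$ for which an impact at $t_1$, with incoming velocity $-u$, begins $k$ successive transversal impacts in $(0,2\pi)$. We do not require the incoming line to clear the wall before $t_1$. All $t_j$ and $v_j$ are analytic on $\Omega_k$. By the area law of Section 2, $(t_1,u)\mapsto(t_k,v_k)$ is a local diffeomorphism. Let $I$ be a component of the slice of $\Omega_k$ at speed $u$.

**The ends of $I$.** Let $k\ge2$, and take a limit of the impact times along a sequence tending to an end of $I$. The limiting polygon lies on or above the wall. It has $t_j\ge\pi/2$ for $j\ge2$ and $t_j\le3\pi/2$ for $j<k$.

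Some $w_j$ must vanish. Suppose not. Then the $t_j$ are distinct. We cannot have $t_1=0$, since $v_1=\gamma u>0$ would leave no second impact. We cannot have $t_k=2\pi$, since the last segment would lie above height 1. An intermediate tangency is excluded by Section 2. So the end would belong to $\Omega_k$, a contradiction.

Suppose that $w_j=0$ with $t_j\in[\pi/2,3\pi/2]$. If $t_j<3\pi/2$, the tangent line lies below the wall just after $t_j$. All later impacts then coincide with this one, and $v_k=\dot h(t_j)$. If $t_j>\pi/2$, the same argument run backwards gives $-u=\dot h(t_j)$. Thus $t_j=3\pi/2$ is impossible, and in the other cases $v_k<0$.

At an end with $v_k\ge0$, therefore, a $w_j$ can vanish in only two ways, and at least one of them occurs:

- **(A)** $w_1=0$ and $t_1=\arcsin u<\pi/2$, which requires $u<1$.
- **(B)** $w_k=0$ and $t_k>3\pi/2$, so that $v_k=-\sin t_k$.

**Failure 1.** For $k=1$, Eq. (5) shows that it occurs for at most two values of $t_1$. Let $k\ge2$. If it occurs on a subset of $I$ of positive measure, analyticity makes $v_k$ a positive constant on $I$. Call such a $u$ *bad*.

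By the local diffeomorphism property, $t_k$ is then strictly monotone on $I$. Condition (B) fixes $t_k$, so it holds at no more than one end. Some end therefore satisfies (A) with $w_2,\dots,w_k>0$. In particular, no $u\ge1$ is bad.

Suppose that uncountably many $u$ are bad for the same $k$. Then they accumulate at a bad value $u_*$. The velocity $v_k$ is an analytic function of the line leaving the first impact, that is, of its slope $v_1$ and its intercept $b=\cos t_1-v_1t_1$. This extends $v_k$ analytically to a small rectangle around $(\arcsin u_*,u_*)$.

On each bad slice of the rectangle, $v_k$ is constant. By analyticity, $\partial_{t_1}v_k=0$ on the whole rectangle. Now
$$db=-\gamma w_1\,dt_1-t_1\,dv_1,\qquad dv_1=\gamma\,du-(1+\gamma)\cos t_1\,dt_1.$$
On the curve $w_1=0$, the differential $dv_k$ is thus a multiple of $dv_1$. Since $\cos t_1\ne0$, the vanishing of $\partial_{t_1}v_k$ forces $\partial_uv_k=0$ there.

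As $v_k$ depends only on $u$, it is constant near $(\arcsin u_*,u_*)$. This contradicts the local diffeomorphism property on $\Omega_k$. So the bad speeds form a countable subset of $(0,1)$.

**Failure 2.** Tangency means $0<v_k<1$ and $D(t_k,v_k)=0$, where
$$D(t,v)=\cos t+v(2\pi-\arcsin v-t)-\sqrt{1-v^2}.$$
The zero set of $D$ has zero area. By the local diffeomorphism property and Fubini's theorem, this failure has measure zero for almost every $u$.

Now let $u\ge1$, and suppose that it has positive measure. By analyticity, $D(t_k,v_k)$ vanishes identically on a maximal subinterval $I'\subset I$ on which $0<v_k<1$. On $I'$ we have $t_k<3\pi/2$, because a line tangent to the concave arc cannot also cross that arc.

The right end of $I'$ is not an end of $I$. For $k\ge2$, both (A) and (B) are excluded. For $k=1$, such an end would have $w_1=0$ and $v_1=-u<0$. So the right end lies in $I$, and there $v_k\in\{0,1\}$ and $D=0$.

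However, $D(t,0)=\cos t-1$ has no zero in $(0,2\pi)$. Also $D(t,1)=\cos t+3\pi/2-t$ vanishes only at $t=3\pi/2$, where $v_k=1$ would give $w_k=0$. Both cases are impossible.

There are countably many pairs $(k,I)$, so the lemma follows. ∎
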